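\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\me}[1]{\mathrm{e}^{#1}}
\newcommand{\cm}{\mathcal M}
\newcommand{\fn}{\mathfrak N}
\newcommand{\fc}{\mathfrak C}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of a multiplier theorem]{A short proof of the H\"ormander multiplier theorem for fractional Hardy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Merz recently proved a H\"ormander spectral multiplier theorem for $H=(-\Delta)^{\alpha/2}-\kappa|x|^{-\alpha}$, for all couplings up to the critical one and in the optimal range of Lebesgue exponents. We give a short proof, which also lowers the required Sobolev regularity to $s>\frac12+\frac{d}{2\min\{1,\alpha\}}$. It rests on a single commutator estimate for $\log(1+H)$, which follows from the heat kernel upper bound by Schur's test.
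\end{abstract}

\maketitle


\section{Introduction and main result}
\label{s:intro}

\subsection{Setting}

Fix $d\in\N$ and $0<\alpha<\min\{2,d\}$. The function
\begin{align*}
  \Phi(\delta) := \frac{2^\alpha\,\Gamma\left(\frac{\delta+\alpha}{2}\right) \Gamma\left(\frac{d-\delta}{2}\right)}{\Gamma\left(\frac\delta2\right)\Gamma\left(\frac{d-\alpha-\delta}{2}\right)},
  \qquad -\alpha<\delta\leq\frac{d-\alpha}{2},
\end{align*}
increases from $-\infty$ to the best constant $\kappa_{\rm c}$ in Hardy's inequality $(-\Delta)^{\alpha/2}\geq\kappa_{\rm c}|x|^{-\alpha}$ \cite{Herbst1977}, and it vanishes at $\delta=0$. For $\kappa=\Phi(\delta)\leq\kappa_{\rm c}$, the Hardy operator
\begin{align*}
  H = (-\Delta)^{\alpha/2}-\frac{\kappa}{|x|^\alpha}
\end{align*}
is the non-negative self-adjoint operator in $L^2(\R^d)$ obtained by Friedrichs extension from $C_c^\infty(\R^d\setminus\{0\})$. It is homogeneous:
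\begin{align}
  \label{eq:scaling}
  H\big(f(r\,\cdot)\big) = r^\alpha (Hf)(r\,\cdot), \qquad r>0.
\end{align}
We put
\begin{align*}
  \delta_+ := \max\{\delta,0\}, \qquad
  p_+ := \frac{d}{\delta_+}\in(2,\infty], \qquad
  p_- := \frac{d}{d-\delta_+}=p_+'.
\end{align*}

We measure the smoothness of a bounded Borel function $F:[0,\infty)\to\C$ in two ways. Let $\chi\in C_c^\infty((0,\infty))$ equal one on some open interval. For $s>0$ and non-integer $\sigma>0$, set
\begin{align*}
  \fn_s(F) & := \sup_{\lambda\geq0}|F(\lambda)| + \sup_{t>0}\|\chi(\cdot)F(t\,\cdot)\|_{H^s(\R)}, \\
  \fc_\sigma(F) & := \sup_{\lambda\geq0}|F(\lambda)| + \sup_{t>0}\|F(t\,\cdot)\|_{C^\sigma([1/3,3])},
\end{align*}
where $H^s$ and $C^\sigma$ are the usual Sobolev and H\"older spaces. The norm $\fc_\sigma$ is dilation invariant and, up to a constant, submultiplicative.


\subsection{Main result}

Let
\begin{align*}
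  \sigma_* := \frac{d}{2\min\{1,\alpha\}}.
\end{align*}

\begin{theorem}
  \label{thm:main}
  Let $d\in\N$, $0<\alpha<\min\{2,d\}$, $\kappa\leq\kappa_{\rm c}$, and $s>\sigma_*+1/2$. If $\fn_s(F)<\infty$, then for each $p\in(p_-,p_+)$ the operator $F(H)$ has a unique bounded extension from $L^2\cap L^p$ to $L^p(\R^d)$, and
  \begin{align}
    \label{eq:strong}
    \|F(H)\|_{L^p\to L^p} \leq C_{d,\alpha,\kappa,p,s}\,\fn_s(F).
  \end{align}
  In particular, for each $p_0\in(p_-,2)$,
  \begin{align}
    \label{eq:weak}
    \|F(H)f\|_{L^{p_0,\infty}} \leq C_{d,\alpha,\kappa,p_0,s}\,\fn_s(F)\|f\|_{L^{p_0}}, \qquad f\in L^{p_0}(\R^d).
  \end{align}
  More generally, for all non-integer $\sigma>\sigma_*$ and all $p\in(p_-,p_+)$,
  \begin{align}
    \label{eq:holder}
    \|F(H)\|_{L^p\to L^p} \leq C_{d,\alpha,\kappa,p,\sigma}\,\fc_\sigma(F).
  \end{align}
\end{theorem}

The bounds \eqref{eq:strong} and \eqref{eq:weak} are due to Merz \cite[Theorem~1.1]{Merz2026} under the stronger assumption
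\begin{align*}
  s > S_* = \left\lceil 1+\frac{2(d+\alpha)}{\min\{1,\alpha\}}\right\rceil+5.
\end{align*}
Our purpose is to give a simpler proof, and the gain in smoothness is a by-product. For instance, if $d=3$ and $\alpha=1$, the condition $s>14$ becomes $s>2$. For $\alpha\geq1$ we have $\sigma_*=d/2$. Already for $\kappa=0$, no smaller number works in \eqref{eq:holder} for all $p$, as the imaginary powers show; see \cite{SikoraWright2001}.


\subsection{Earlier results}

The case $\kappa=0$ is contained in H\"ormander's theorem \cite{Hormander1960}. Its extensions to operators with Gaussian or generalized Gaussian heat kernel bounds, such as \cite{Hebisch1990,Duongetal2002,Blunck2003}, do not apply to $H$, whose heat kernel decays like $|x-y|^{-d-\alpha}$. Hebisch \cite{Hebisch1995} allows slow decay but needs a H\"older condition on the kernel. His theorem was used in \cite{Merz2021} to treat $\kappa<0$. For $\kappa>0$, when the kernel is unbounded, multipliers of Laplace transform type were treated in \cite{BuiNader2022} and general ones in \cite{Merz2026}.

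The proof in \cite{Merz2026} views $(1+H)^{-1}$ as an operator-valued matrix indexed by unit cubes. It establishes a quantitative Jaffard lemma for such matrices and inserts it into the Helffer--Sj\"ostrand formula. This gives off-diagonal bounds for compactly supported multipliers, which are summed over annuli and dyadic energies within the Calder\'on--Zygmund theory of \cite{BlunckKunstmann2003}.

Closer to our argument is the commutator method of Jensen and Nakamura \cite{JensenNakamura1994}, developed for polynomially decaying kernels in \cite{Chenetal2020,Chenetal2022}. The latter two papers commute $\lfloor d/2\rfloor+1$ times with a distance function. They therefore assume decay of order $|x-y|^{-d-a}$ with $a>\lfloor d/2\rfloor+1$, which $H$ never has. (A version for all $a>0$ is announced in \cite[Section~3]{Chenetal2020}.)

Finally, intertwining operators for relativistic Hardy operators are the subject of the preprint \cite{Xiongetal2026}. Wherever such operators and their adjoints are $L^p$-bounded, they carry H\"ormander's classical theorem over to $H$. We do not use them. We have not compared our threshold with the results of that preprint, and claim no priority for it in cases they may cover.


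\subsection{Ingredients in the proof}

The main idea is to work with
\begin{align}
  \label{eq:log}
  A := \log(1+H) = \int_0^\infty \big(1-\me{-tH}\big)\,\me{-t}\,\frac{dt}{t}.
\end{align}
This operator has two useful features. First, it is an average of real-time heat operators, so its commutator with a slowly varying weight can be bounded by Schur's test. We let the weight itself decay like $|x|^{-d-\beta}$ with $\beta>0$, and then no iterated commutators are needed. Second, a H\"ormander multiplier of $H$ that vanishes near zero is a uniformly smooth function of $A$. Thus all high energies are handled at once, without a dyadic decomposition of the spectrum.

By Gr\"onwall's inequality, the commutator bound controls $\me{i\tau A}$ in weighted $L^2$-spaces. By Plancherel's theorem in $\tau$, this controls all uniformly smooth functions of $A$. A good-$\lambda$ inequality then gives the $L^p$-bounds. Apart from textbook facts, the only result we quote is the heat kernel upper bound \eqref{eq:HK}, which is also the starting point of \cite{Merz2026}.

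Several devices are borrowed, although we prove everything we need about them. The good-$\lambda$ argument is a variant of those in \cite[Theorem~2.1]{Auscheretal2004} and \cite{Shen2005}. The use of Plancherel's theorem is the transference method of Calder\'on \cite{Calderon1968} and Coifman--Weiss \cite{CoifmanWeiss1977}; see \cite{Haase2011} for its use with unbounded groups and Besov classes. Deriving multiplier theorems from bounds on imaginary powers is classical, see \cite{Meda1990}. Differentiating the expectation of a weight along a unitary group is the standard method for propagation estimates; see \cite{Zhang2024,IshidaMerz2026} for nonlocal operators. Enlarging the localization scale to make a commutator small appears in \cite{FangShin2020,Merz2026}, and splitting off a factor $\me{-H}$ to gain integrability appears in \cite{Hebisch1990,Merz2026}.


\subsection*{Organization and notation}

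Section~\ref{s:goodlambda} derives Theorem~\ref{thm:main} from two local inequalities. Section~\ref{s:heat} states the heat kernel bound, Section~\ref{s:log} contains the estimates for $A$, and Section~\ref{s:local} deduces the two local inequalities from them.

Throughout, we fix a non-integer $\sigma>\sigma_*$, a number $\beta$ with
\begin{align}
  \label{eq:beta}
  \frac{d}{2\sigma} < \beta < \min\{1,\alpha\},
\end{align}
and a cutoff $\eta\in C_c^\infty((-1,2))$ with $\eta=1$ on $[0,1]$. Constants implicit in $\lesssim$ may depend on $d,\alpha,\kappa,s,\sigma,\beta$, the cutoffs, and the Lebesgue exponents. We use the maximal function
\begin{align*}
  \cm f(x) := \sup_{R>0}\left(\frac{1}{|B(x,R)|}\int_{B(x,R)}|f|^2\right)^{1/2}.
\end{align*}
It is lower semicontinuous, satisfies $|f|\leq\cm f$ a.e., and is bounded on $L^p$ for $p>2$ by the Hardy--Littlewood theorem.


\section{A good-$\lambda$ inequality for $H$}
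\label{s:goodlambda}

On a ball of radius $r$, we split a function into its parts with energy below and above $r^{-\alpha}$. The following bounds for the two parts are proved in Section~\ref{s:local}.

\begin{proposition}
  \label{prop:local}
  Let $2<q<p_+$ and $f\in L^2$. Suppose that $\fc_\sigma(F)\leq1$ and that $F$ has bounded support. Then $F(H)f\in L^q$. Moreover, for every ball $B$ of radius $r$ and every $x\in B$,
  \begin{align}
    \label{eq:low}
    \int_B \big|\eta(r^\alpha H)f\big|^q & \lesssim r^d\,(\cm f(x))^q, \\
    \label{eq:high}
    \int_B \big|\big(1-\eta(r^\alpha H)\big)F(H)f\big|^2 & \lesssim r^d\,(\cm f(x))^2.
  \end{align}
  The constants do not depend on $f$, $F$, $B$, or $x$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  {\bf Step 1: The case of $p>2$ and bounded support.}
  Let $2<p<q<p_+$, let $F$ be as in Proposition~\ref{prop:local}, and let $f\in L^2\cap L^p$. Then $u:=F(H)f\in L^2\cap L^q\subset L^p$.

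  For $\lambda>0$, the set $\Omega_\lambda:=\{\cm u>\lambda\}$ is open and has finite measure. By Whitney's lemma \cite[Ch.~VI, \S1]{Stein1970}, it is a union of cubes $Q$ with disjoint interiors and $\dist(Q,\R^d\setminus\Omega_\lambda)\leq4\diam Q$. Fix such a cube, and let $B$ be the concentric ball of radius $r=5\diam Q$. It contains $Q$ as well as a point where $\cm u\leq\lambda$. We apply \eqref{eq:low} to $u$ at that point, and average \eqref{eq:high} over $x\in Q$. This gives
  \begin{align*}
    \int_Q |\eta(r^\alpha H)u|^q \lesssim \lambda^q|Q|, \qquad
    \int_Q |u-\eta(r^\alpha H)u|^2 \lesssim \int_Q(\cm f)^2.
  \end{align*}
  Let $K\geq1$. Up to a null set, $\{|u|>2K\lambda\}$ is contained in $\Omega_\lambda$. Using Chebyshev's inequality on each $Q$ and summing, we get
  \begin{align*}
    |\{|u|>2K\lambda\}| \lesssim K^{-q}|\Omega_\lambda| + (K\lambda)^{-2}\int_{\Omega_\lambda}(\cm f)^2.
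  \end{align*}
  We integrate against $\lambda^{p-1}\,d\lambda$ and use H\"older's inequality and the maximal theorem:
  \begin{align*}
    \|u\|_p^p
    & \lesssim K^{p-q}\|\cm u\|_p^p + K^{p-2}\int_{\R^d}(\cm u)^{p-2}(\cm f)^2 \\
    & \lesssim K^{p-q}\|u\|_p^p + K^{p-2}\|u\|_p^{p-2}\|f\|_p^2.
  \end{align*}
  The constants do not depend on $K$. Since $p<q$ and $\|u\|_p<\infty$, a large $K$ lets us absorb the first term. Hence $\|u\|_p\lesssim\|f\|_p$.

  \medskip
  \noindent
  {\bf Step 2: Conclusion.}
  For general $F$, put $F_n=\eta(\cdot/n)F$. Then $\fc_\sigma(F_n)\lesssim\fc_\sigma(F)$, and $F_n(H)f\to F(H)f$ in $L^2$. Step~1 and Fatou's lemma give \eqref{eq:holder} for $2<p<p_+$. The case $p=2$ is the spectral theorem, and $p_-<p<2$ follows by duality, because $F(H)^*=\overline F(H)$.

  Given $s>\sigma_*+1/2$, choose $\sigma<s-1/2$. The interval $[1/3,3]$ is covered by finitely many dilates of an open interval on which $\chi=1$. So Sobolev's embedding gives $\fc_\sigma(F)\lesssim\fn_s(F)$, once $F$ is replaced on $(0,\infty)$ by its continuous representative. This replacement does not change $F(H)$.\footnote{Let $N\subset(0,\infty)$ be a Borel null set and $f\in L^2$. The non-negative function $t\mapsto\langle f,\one_N(tH)f\rangle$ on $(0,\infty)$ is continuous by \eqref{eq:scaling} and has integral zero by Tonelli's theorem. Thus $\one_N(H)=0$.} This proves \eqref{eq:strong}, and \eqref{eq:weak} follows by Chebyshev's inequality.
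\end{proof}


\section{Heat kernel of $H$}
\label{s:heat}

For $\gamma,r,R>0$, let
\begin{align*}
  P_{\gamma,R}(x) := \frac{R^\gamma}{(R+|x|)^{d+\gamma}}, \qquad
  w_r(x) := 1+\left(\frac{r}{|x|}\right)^{\delta_+}.
\end{align*}
For all $\kappa\leq\kappa_{\rm c}$ and $t>0$, the operator $\me{-tH}$ has an integral kernel, and
\begin{align}
  \label{eq:HK}
  |\me{-tH}(x,y)| \lesssim w_r(x)\,w_r(y)\,P_{\alpha,r}(x-y), \qquad r=t^{1/\alpha},\quad x,y\neq0.
\end{align}
This is proved in \cite{Bogdanetal2019} for $0<\kappa\leq\kappa_{\rm c}$, in \cite{BlumenthalGetoor1960} for $\kappa=0$, and in \cite{JakubowskiWang2020,Choetal2020} for $\kappa<0$.

The singular factors will be handled by the bound
\begin{align}
  \label{eq:w}
  \sup_{z\in\R^d}\int_{\R^d} w_r(y)^a\,P_{\gamma,R}(y-z)\,dy \lesssim_{a,\gamma} 1+(r/R)^{a\delta_+}, \qquad 0<a<p_+.
\end{align}
To see it, scale to $R=1$ and note that $|y|^{-a\delta_+}\in L^1+L^\infty$, while $P_{\gamma,1}\in L^1\cap L^\infty$.

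With $\beta$ from \eqref{eq:beta}, we define the weighted norms
\begin{align*}
  \|f\|_{z,R} := \left(\int_{\R^d}|f(x)|^2\,P_{\beta,R}(x-z)\,dx\right)^{1/2}, \qquad z\in\R^d,\quad R\geq1.
\end{align*}
They are bounded by $\|f\|_2$ and satisfy
\begin{align}
  \label{eq:norms}
  \|f\|_{z,1} \leq R^{d/2}\|f\|_{z,R}, \qquad \|f\|_{z,R}\lesssim\cm f(z).
\end{align}
Indeed, $P_{\beta,1}\leq R^dP_{\beta,R}$, and $P_{\beta,R}$ is radially decreasing with integral independent of $R$. Since $P_{\alpha,1}\leq P_{\beta,1}$, the Cauchy--Schwarz inequality, \eqref{eq:HK}, and \eqref{eq:w} with $a=2$ give
\begin{align}
  \label{eq:smoothing}
  |\me{-H}v(y)| \lesssim w_1(y)\,\|v\|_{y,1} \qquad \text{for } v\in L^2 \text{ and a.e. } y.
\end{align}


\section{Weighted estimates for functions of $\log(1+H)$}
\label{s:log}

Both inequalities of Proposition~\ref{prop:local} will follow from the next bound for $A=\log(1+H)$.

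\begin{proposition}
  \label{prop:G}
  Let $G\in C^\sigma(\R)$ have compact support. Then
  \begin{align*}
    \|G(A)f\|_{z,1} \lesssim \|G\|_{C^\sigma(\R)}\,\cm f(z), \qquad f\in L^2,\quad z\in\R^d,
  \end{align*}
  with a constant that does not depend on the support of $G$.
\end{proposition}

We first show that the group $\me{i\tau A}$ is bounded in the norm $\|\cdot\|_{z,R}$ up to times of order $R^\beta$.

\begin{lemma}
  \label{lem:group}
  There is $C>0$ such that for all $z\in\R^d$, $R\geq1$, $\tau\in\R$, and $f\in L^2$,
  \begin{align}
    \label{eq:group}
    \|\me{i\tau A}f\|_{z,R} \leq \exp\big(C|\tau|R^{-\beta}\big)\,\|f\|_{z,R}.
  \end{align}
\end{lemma}

\begin{proof}
  Write $W=P_{\beta,R}(\cdot-z)$ and $h=|x-y|$.

  \medskip
  \noindent
  {\bf Step 1: Variation of the weight.}
  We claim that
  \begin{align}
    \label{eq:W}
    |W(x)-W(y)| \lesssim (h/R)^\beta\,W(x)\,\big(1+h^dW(y)\big).
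  \end{align}
  By translation and scaling, we may assume $W(x)=(1+|x|)^{-d-\beta}$ and $R=1$. If $h\leq(1+|x|)/2$, the mean value theorem gives
  \begin{align*}
    |W(x)-W(y)| \lesssim \frac{h}{1+|x|}\,W(x) \leq \min\{1,h\}\,W(x) \leq h^\beta W(x).
  \end{align*}
  If $h>(1+|x|)/2$, then $h^\beta\gtrsim1$ and $h^{d+\beta}W(x)\gtrsim1$. In this case the right side of \eqref{eq:W} is $\gtrsim W(x)+W(y)$.

  \medskip
  \noindent
  {\bf Step 2: Schur's test.}
  Let $t>0$, $r=t^{1/\alpha}$, and $S(x,y):=|W(x)-W(y)|\,P_{\alpha,r}(x-y)$. Since $\beta<\alpha$,
  \begin{align*}
    h^\beta P_{\alpha,r}(x-y) \leq r^\beta P_{\alpha-\beta,r}(x-y), \qquad
    h^{d+\beta}P_{\alpha,r}(x-y) \leq r^\beta.
  \end{align*}
  Hence \eqref{eq:W}, \eqref{eq:w}, and $R\geq1$ yield
  \begin{align*}
    \int S(x,y)\,w_r(y)^2\,dy
    & \lesssim (r/R)^\beta\,W(x)\int\big(P_{\alpha-\beta,r}(x-y)+W(y)\big)\,w_r(y)^2\,dy \\
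    & \lesssim (r/R)^\beta(1+r^{2\delta_+})\,W(x).
  \end{align*}
  By \eqref{eq:HK}, the kernel of $[W,\me{-tH}]$ is at most a constant times $S(x,y)w_r(x)w_r(y)$ in modulus. For $v\in L^2$, we apply $2ab\leq a^2+b^2$ with $a=|v(x)|w_r(y)$ and $b=|v(y)|w_r(x)$. As $S$ is symmetric, this gives
  \begin{align}
    \label{eq:comm}
    \begin{split}
      \big|\langle v,[W,\me{-tH}]v\rangle\big|
      & \lesssim \iint |v(x)|^2\,S(x,y)\,w_r(y)^2\,dy\,dx \\
      & \lesssim R^{-\beta}\,t^{\beta/\alpha}\big(1+t^{2\delta_+/\alpha}\big)\,\|v\|_{z,R}^2.
    \end{split}
  \end{align}

  \medskip
  \noindent
  {\bf Step 3: Gr\"onwall's inequality.}
  For $\epsilon>0$, let $A_\epsilon$ be the integral in \eqref{eq:log} restricted to $t>\epsilon$. This is a bounded self-adjoint operator. Put $v_\tau=\me{i\tau A_\epsilon}f$. The right side of \eqref{eq:comm} is integrable over $(0,\infty)$ against $\me{-t}\,dt/t$, so
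  \begin{align*}
    \left|\frac{d}{d\tau}\|v_\tau\|_{z,R}^2\right|
    = \big|\langle v_\tau,[W,A_\epsilon]v_\tau\rangle\big|
    \lesssim R^{-\beta}\|v_\tau\|_{z,R}^2
  \end{align*}
  uniformly in $\epsilon$. This proves \eqref{eq:group} for $A_\epsilon$. As $\epsilon\to0$, the spectral theorem and dominated convergence show that $\me{i\tau A_\epsilon}f\to\me{i\tau A}f$ in $L^2$, and hence in $\|\cdot\|_{z,R}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
  Choose a Schwartz function $\phi$ on $\R$ such that $\int\phi(a)\me{i\tau a}\,da$ equals one near $\tau=0$ and vanishes for $|\tau|\geq1$. Let $\phi_j=2^j\phi(2^j\,\cdot)$. The moments of $\phi$ of positive order vanish, so Taylor's formula gives $\|G-\phi_j*G\|_\infty\lesssim2^{-j\sigma}\|G\|_{C^\sigma}$. With $G_0=\phi_0*G$ and $G_j=(\phi_j-\phi_{j-1})*G$ for $j\geq1$, we thus have
  \begin{align*}
    G=\sum_{j\geq0}G_j \quad\text{uniformly}, \qquad \|G_j\|_\infty\lesssim2^{-j\sigma}\|G\|_{C^\sigma}.
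  \end{align*}

  Fix $j$, and put $T=2^j$ and $R=T^{1/\beta}$. We can write $G_j(a)=\int g(\tau)\me{-i\tau a}\,d\tau$ with a continuous function $g$ supported in $[-T,T]$. If $U(\tau):=\one_{[-2T,2T]}(\tau)\,\me{i\tau A}f$, then
  \begin{align*}
    \me{i\tau A}G_j(A)f = (g*U)(\tau), \qquad |\tau|\leq T.
  \end{align*}
  By Plancherel's theorem, convolution with $g$ has norm at most $\|G_j\|_\infty$ on $L^2(\R;\mathcal H)$ for any Hilbert space $\mathcal H$. We take for $\mathcal H$ the weighted space with norm $\|\cdot\|_{z,R}$. Using Lemma~\ref{lem:group} in the first and last steps, we get
  \begin{align*}
    \|G_j(A)f\|_{z,R}^2
    & \lesssim \frac1T\int_{-T}^{T}\|\me{i\tau A}G_j(A)f\|_{z,R}^2\,d\tau \\
    & \leq \frac{\|G_j\|_\infty^2}{T}\int_{-2T}^{2T}\|\me{i\tau A}f\|_{z,R}^2\,d\tau
      \lesssim \|G_j\|_\infty^2\,\|f\|_{z,R}^2.
  \end{align*}
  Together with \eqref{eq:norms}, this shows
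  \begin{align*}
    \|G_j(A)f\|_{z,1} \lesssim 2^{jd/(2\beta)}\,2^{-j\sigma}\,\|G\|_{C^\sigma}\,\cm f(z).
  \end{align*}
  The sum over $j$ converges by \eqref{eq:beta}.
\end{proof}


\section{The low- and high-energy parts}
\label{s:local}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
  Since $F$ has bounded support, $F(H)f=\me{-H}v$ for some $v\in L^2$. By \eqref{eq:smoothing}, $|F(H)f|\lesssim\|v\|_2\,w_1$. So $F(H)f$ lies in $L^q$ on the unit ball and in $L^2\cap L^\infty$ outside it, and therefore in $L^q(\R^d)$.

  By \eqref{eq:scaling} and the dilation invariance of $\fc_\sigma$ and $\cm$, it suffices to prove \eqref{eq:low} and \eqref{eq:high} for $r=1$. In this case,
  \begin{align}
    \label{eq:ball}
    \|v\|_{L^2(B)}+\|v\|_{y,1} \lesssim \|v\|_{x,1}, \qquad x,y\in B,\quad v\in L^2.
  \end{align}

  \medskip
  \noindent
  {\em Low energies.}
  We have $\eta(H)=\me{-H}G(A)$ with the fixed function $G(a)=\exp(\me{a}-1)\,\eta(\me{a}-1)$, which belongs to $C_c^\infty(\R)$. By \eqref{eq:smoothing}, \eqref{eq:ball}, and Proposition~\ref{prop:G},
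  \begin{align*}
    |\eta(H)f(y)| \lesssim w_1(y)\,\|G(A)f\|_{x,1} \lesssim w_1(y)\,\cm f(x) \qquad\text{for a.e. } y\in B.
  \end{align*}
  Since $\int_Bw_1^q\lesssim1$ by \eqref{eq:w}, this proves \eqref{eq:low}.

  \medskip
  \noindent
  {\em High energies.}
  Let $m=(1-\eta)F$, so that $\fc_\sigma(m)\lesssim1$. Then $m(H)=G(A)$, where now $G(a)=m(\me{a}-1)$ for $a\geq0$ and $G(a)=0$ for $a<0$. This function has compact support and vanishes for $a\leq\log2$. For $a\geq1/2$ and $0\leq b\leq1$,
  \begin{align*}
    G(a+b) = m\big(\me{a}\,\theta_a(b)\big), \qquad \theta_a(b):=\me{b}-\me{-a}\in[1/3,3].
  \end{align*}
  All derivatives of $\theta_a$ are bounded by $\mathrm e$ on $[0,1]$. By the chain rule,
  \begin{align*}
    \|G\|_{C^\sigma([a,a+1])} \lesssim \|m(\me{a}\,\cdot)\|_{C^\sigma([1/3,3])} \lesssim 1
  \end{align*}
  uniformly in $a\geq1/2$. As $1/2<\log2$, it follows that $\|G\|_{C^\sigma(\R)}\lesssim1$. Now \eqref{eq:ball} and Proposition~\ref{prop:G} give
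  \begin{align*}
    \|m(H)f\|_{L^2(B)} \lesssim \|G(A)f\|_{x,1} \lesssim \cm f(x),
  \end{align*}
  which is \eqref{eq:high}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. In proving \eqref{eq:holder}, we used homogeneity only to reduce to $r=1$, and for that it is enough that \eqref{eq:HK} is invariant under dilations. Thus \eqref{eq:holder} holds for every non-negative self-adjoint operator in $L^2(\R^d)$ whose heat kernel satisfies \eqref{eq:HK} with some $\alpha>0$ and $0\leq\delta_+<d/2$.


\end{document}
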